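# Sharp Volume Bounds for Superconsistency of Tests in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian sequence model, many tests of the global null are consistent against alternatives that the likelihood ratio (LR) test misses. Kock and Preinerstorfer showed that, in a ball of radius $r_d=O(d^{1/4})$, these superconsistency points have relative volume at most $2\exp(-cd/r_d^2)$ for some $c>0$. We determine how large this volume can be. If $r_d\to\infty$, relative volumes $v_d$ are attainable if and only if $(r_d^2/d)\log v_d\to-\infty$. For prescribed size and power, we find the largest volume on which that power can be reached, up to a factor $1+o(1)$, together with a test attaining it. For tests that ignore the order and the signs of the observations, the optimal exponent is $d\log d/r_d^2$. It is attained by combining the Euclidean and the supremum norm whenever $r_d^2/\log d\to\infty$.

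## 1 Introduction

The analysis of a high-dimensional data set often starts with a test of the hypothesis that all effects are zero. In the Gaussian sequence model the standard choice is the LR test, which is based on the Euclidean norm. Its weakness against sparse signals has motivated many competitors. Among them are tests based on other $p$-norms, cf. Ingster and Suslina (2003) and Kock and Preinerstorfer (2023), the Higher Criticism of Donoho and Jin (2004), and the power enhancement tests of Fan, Liao and Yao (2015).

Kock and Preinerstorfer (2022), henceforth KP, proved that the gains of any competitor are confined to a small set. In a ball of radius $r_d=O(d^{1/4})$ the LR test is nowhere consistent, and they show that any other test is consistent on a fraction of at most $2\exp(-cd/r_d^2)$ of this ball, for some $c>0$. This parallels the theorem of Le Cam (1953) on superefficiency; cf. also Janssen (2000) on the few directions in which a test can have appreciable power. To our knowledge, the bound of KP is the best available, and no matching lower bound is known. This leaves the question: *On how large a set can the LR test be beaten, and by which test?*

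We give three answers. First, we characterize the attainable volumes of superconsistency points. The bound of KP holds with every constant $c$, and nothing more is true in general. Second, we fix a size and a target power, and obtain an asymptotically exact formula for the largest volume on which the target can be met. An optimal test is based on a weighted sum of one observation and the LR statistic of the others. Third, we treat tests that are invariant under permutations and sign changes, as most tests used in practice are. Here the exponent gains a factor $\log d$, and power enhancement with the supremum norm is optimal.

The first result refines the argument of KP, which combines the optimal average power of the LR test with concentration of measure. The second needs other tools. We use the rearrangement inequality of Baernstein and Taylor (1976) to bound the average power over an arbitrary set; cf. Barnes, Özgür and Wu (2018) for another high-dimensional use of that inequality. We then pass from averages to level sets by moving along the gradient of the power function. This step is in the spirit of Eldan and Lee (2018) and Lehec (2016), who use Hessian bounds to improve on Markov's inequality. The third result rests on averaging likelihood ratios over group orbits, which Lockhart (2016) does for alternatives of bounded norm, and on the truncated second moment method, cf. Ingster and Suslina (2003).

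## 2 Framework and terminology

We observe $y=\theta+\varepsilon$, where $\theta\in\mathbb R^d$ and $\varepsilon\sim N(0,I_d)$, and test $\theta=0$ against $\theta\ne0$. Write $P_\theta$ for the law of $y$ and $E_\theta$ for the expectation. The Euclidean norm is $\|\cdot\|$, and $\Phi$ and $\phi$ are the standard normal distribution function and density.

A test is a measurable map $\psi:\mathbb R^d\to[0,1]$. Its power function is $f_\psi(\theta)=E_\theta\psi$, and its size is $f_\psi(0)$. A sequence $\psi_d$ has *asymptotic size* $\alpha$ if $f_{\psi_d}(0)\to\alpha$. It is *consistent* against $(\theta_d)$ if $f_{\psi_d}(\theta_d)\to1$. By the Neyman–Pearson lemma, every test satisfies
$$f_\psi(\theta')\le\Phi\big(\Phi^{-1}(f_\psi(\theta))+\|\theta'-\theta\|\big)\qquad\text{for all }\theta,\theta'. \tag{2.1}$$

Let $\mathbb B^d(r)$ and $\mathbb S^{d-1}(r)$ be the centered closed ball and the sphere of radius $r$, with uniform distributions $\nu_{d,r}$ and $\rho_{d,r}$. The LR test rejects for large $\|y\|$. At size $\alpha$, its power on $\mathbb S^{d-1}(r)$ is denoted by $\beta_{d,\alpha}(r)$, which is non-decreasing in $\alpha$ and $r$. The LR test maximizes average power over each sphere (KP, Appendix B). Hence every test of size at most $\alpha$ satisfies
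$$\int f_\psi\,d\rho_{d,r'}\le\beta_{d,\alpha}(r)\qquad\text{for }r'\le r. \tag{2.2}$$

At an asymptotic size in $(0,1)$, the LR test is consistent if and only if $\|\theta_d\|^2/\sqrt d\to\infty$, cf. Ingster and Suslina (2003). Like KP, we therefore assume throughout that $r_d>0$ and that $r_d/d^{1/4}$ is bounded. Set
$$\sigma_d^2=\frac{r_d^2}{d}=O(d^{-1/2}),\qquad \lambda_d=\frac{r_d^2}{\sqrt{2d}}=O(1).$$
If $\alpha_d\to\alpha\in(0,1)$, the central limit theorem gives
$$\beta_{d,\alpha_d}(r_d)=\Phi\big(\Phi^{-1}(\alpha)+\lambda_d\big)+o(1). \tag{2.3}$$
The symbol $\mu_d$ stands either for the relative volume $\nu_{d,r_d}$ or for the spherical measure $\rho_{d,r_d}$. All theorems hold for both choices.

## 3 Superconsistency points

### 3.1 The known bound

Call non-empty Borel sets $\mathbb D_d\subseteq\mathbb B^d(r_d)$ a *superconsistency sequence* for $\psi_d$ if $\psi_d$ is consistent against every $(\theta_d)$ with $\theta_d\in\mathbb D_d$. Equivalently, $\inf_{\mathbb D_d}f_{\psi_d}\to1$. For a test $\psi$ of size $\alpha$ and $\epsilon>0$, let
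$$\mathbb F_d(\epsilon,\psi)=\{\theta: f_\psi(\theta)>\beta_{d,\alpha}(\|\theta\|)+\epsilon\}.$$
Proposition 5.2 of KP states that
$$\rho_{d,r}(\mathbb F_d(\epsilon,\psi))\le2\exp\big(-\epsilon^2(d-1)/(2r^2)\big). \tag{3.1}$$
If $\psi_d$ has asymptotic size in $(0,1)$, then by (2.3) there is an $\epsilon>0$ such that every superconsistency sequence satisfies
$$\mathbb D_d\subseteq\mathbb F_d(\epsilon,\psi_d)\qquad\text{for large }d. \tag{3.2}$$
This yields their main result, Theorem 5.1 of KP: eventually $\mu_d(\mathbb D_d)\le2\exp(-\epsilon^2(d-1)/(2r_d^2))$.

### 3.2 The relative volume of caps

We shall compare sets of superconsistency points with caps $\{\theta_1\ge t\}$, using the following standard facts. Let $d\ge2$.

The measure $\nu_{d,r}$ is the law of the first $d$ coordinates under $\rho_{d+2,r}$. Under $\rho_{d,1}$, the first coordinate $\omega_1$ has density $c_d(1-s^2)^{(d-3)/2}$ on $(-1,1)$, where $c_d\sim\sqrt{d/(2\pi)}$. For $0\le x<1$,
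$$\frac{c_d}{d-1}(1-x^2)^{(d-1)/2}\le\rho_{d,1}(\omega_1\ge x)\le\frac12(1-x^2)^{(d-1)/2}. \tag{3.3}$$
For the lower bound, multiply the density by $s$. For the upper bound, substitute $s^2=x^2+(1-x^2)w^2$ and use $w\le s$. Since $\log d=o(d/r_d^2)$, it follows that
$$\log\mu_d(\theta_1\ge t_d)\sim\frac d2\log\Big(1-\frac{t_d^2}{r_d^2}\Big)\qquad\text{if }\liminf t_d>0\text{ and }t_d<r_d. \tag{3.4}$$

With $z=k^2/(2d)$, the moments of $\omega_1$ give, uniformly for bounded $z$,
$$\int e^{k\omega_1}d\rho_{d,1}=\sum_{j\ge0}\frac{z^j}{j!}\prod_{i=0}^{j-1}\Big(1+\frac{2i}d\Big)^{-1}=e^z\Big(1-\frac{z^2}d+O(d^{-2})\Big). \tag{3.5}$$
The last step holds because the product lies between $1-a$ and $1-a+a^2$, where $a=j(j-1)/d$.

Finally, we use Lévy's isoperimetric inequality, cf. Ledoux (2001). It states that a geodesic neighborhood of a Borel subset of a sphere has at least the measure of the neighborhood, of the same width, of a cap of equal measure.

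## 4 Symmetric tests

Call a test *symmetric* if it is invariant under permutations and sign changes of the coordinates of $y$. Examples are all $p$-norm based tests, the Higher Criticism and the Fisher and Simes combinations of two-sided p-values, and maxima of such tests. For this class, the order of the exponent in (3.1) can be improved.

**Theorem 4.1.**

*(i) For every sequence of symmetric tests $\psi_d$ and every $\epsilon>0$,*
$$\mu_d(\mathbb F_d(\epsilon,\psi_d))\le\exp\Big(-(1+o(1))\frac{d\log d}{r_d^2}\Big).$$
*If $\psi_d$ has asymptotic size in $(0,1)$, the same bound holds for each of its superconsistency sequences.*

*(ii) Suppose $r_d^2/\log d\to\infty$. Let $\psi_d$ reject if the LR test of size $\alpha\in(0,1)$ rejects or if $\max_i|y_i|\ge\sqrt{2\log d}$. Then $\psi_d$ has asymptotic size $\alpha$ and a superconsistency sequence with $\log\mu_d(\mathbb D_d)\sim-d\log d/r_d^2$.*

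*Proof.* Write $\sigma=\sigma_d$. Fix $\zeta\in(0,1)$ and put $u=1/\log d$. Let $g\sim N(0,I_d)$, $c_0=E[g_1^4e^{g_1^2/4}]$ and $C_0=1+c_0\sup_d d\sigma_d^4$. Let $\mathbb G_d$ consist of all $\theta\in\mathbb B^d(r_d)$ with
$$\sum_i\theta_i^2\,1\{|\theta_i|>u\}\le2(1-\zeta)\log d\qquad\text{and}\qquad\sum_i\min(|\theta_i|,u)^4\le C_0. \tag{4.1}$$

*Step 1: The complement of $\mathbb G_d$ is small.* Represent $\theta\sim\mu_d$ as $Rg/\|g\|$, with $R\le r_d$ independent of $g$. The event $\|g\|^2\ge d$ is independent of $\theta$, has probability tending to $1/2$, and implies $|\theta_i|\le\sigma|g_i|$ for all $i$. Both sums in (4.1) are non-decreasing in each $|\theta_i|$. So, for large $d$, $\mu_d(\mathbb G_d^c)$ is at most three times the probability that $\sigma g$ violates (4.1).

For the first sum,
$$E\exp\Big(\tfrac{1-\zeta}2g_1^2\,1\{|g_1|>u/\sigma\}\Big)\le1+2\zeta^{-1/2}e^{-\zeta u^2/(2\sigma^2)}=1+o(1/d).$$
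By Chernoff's bound, the first condition fails with probability at most $(1+o(1))\exp(-(1-\zeta)^2\sigma^{-2}\log d)$.

For the second sum, let $s=1/(4\sigma^2u^2)$ and $Z=s\min(\sigma|g_1|,u)^4$. Then $Z\le g_1^2/4$ and $Z\le s\sigma^4g_1^4$, so $Ee^Z\le1+E[Ze^Z]\le1+c_0s\sigma^4$. The second condition therefore fails with probability at most $e^{-s}=\exp(-(\log d)^2/(4\sigma^2))$. For large $d$ we obtain
$$\mu_d(\mathbb G_d^c)\le4\exp\big(-(1-\zeta)^2\sigma^{-2}\log d\big). \tag{4.2}$$

*Step 2: A second moment bound.* The estimates in Steps 2 and 3 are uniform in $\theta\in\mathbb G_d$. Write $\theta=a+b$ with $b_i=\theta_i1\{|\theta_i|>u\}$. The vector $b$ has at most $k=2(\log d)^3$ non-zero entries, and $u^2\|b\|^2\to0$. Let $\ell_\theta=\exp(\langle\theta,y\rangle-\|\theta\|^2/2)$, so that $\ell_\theta=\ell_a\ell_b$. For a uniformly distributed signed permutation $U$ and $M=d^{1-\zeta/2}$, define
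$$L=E_U\ell_{U\theta},\qquad\tilde L=E_U\big[\ell_{U\theta}1\{\ell_{Ub}\le M\}\big],\qquad L_0=\int\ell_\xi\,d\rho_{d,\|\theta\|}(\xi).$$
Under $P_\theta$ we have $\log\ell_b\sim N(\|b\|^2/2,\|b\|^2)$. Chebyshev's inequality gives
$$E_0|L-\tilde L|=P_\theta(\ell_b>M)\le8/(\zeta^2\log d). \tag{4.3}$$

By invariance, $E_0\tilde L^2=E_UE_0[\ell_\theta1\{\ell_b\le M\}\,\ell_{U\theta}1\{\ell_{Ub}\le M\}]$. Condition on the permutation $\varpi$ underlying $U$, and put $S=\sum_ia_i^2a_{\varpi(i)}^2$. Then $S\le\sum_i a_i^4\le C_0$.

If $b$ and $Ub$ have disjoint supports, drop both indicators and use $E_0\ell_\theta\ell_{U\theta}=e^{\langle\theta,U\theta\rangle}$. Averaging over the signs gives
$$\prod_i\cosh(\theta_i\theta_{\varpi(i)})\le\exp\big(S/2+u^2\|b\|^2\big).$$
The supports intersect with probability at most $k^2/d$. In that case use $\ell_\theta1\{\ell_b\le M\}\le M\ell_a$, which leads to the same bound multiplied by $M$. As $Mk^2/d\to0$, we get $E_0\tilde L^2\le Ee^{S/2}+o(1)$.

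The permutation statistic $S$ has mean $\|a\|^4/d$ and variance
$$\frac1{d-1}\Big(\sum_i\big(a_i^2-\|a\|^2/d\big)^2\Big)^2\le\frac{C_0^2}{d-1}.$$
Hence $E_0\tilde L^2\le e^z+o(1)$, where $z=\|\theta\|^4/(2d)$ is bounded.

*Step 3: Comparison with the spherical average.* Let $\xi_1,\xi_2,\xi_3$ be independent with law $\rho_{d,\|\theta\|}$. By (3.5), $E_0L_0^2=Ee^{\langle\xi_1,\xi_2\rangle}=e^z+o(1)$. By Hölder's inequality and (3.5),
$$E_0L_0^3=Ee^{\sum_{i<j}\langle\xi_i,\xi_j\rangle}\le Ee^{3\langle\xi_1,\xi_2\rangle}=O(1).$$
Since $L_0$ is rotation invariant, $E_\theta L_0^j=E_0L_0^{j+1}$, and
$$E_0[\tilde LL_0]=E_\theta[L_01\{\ell_b\le M\}]\ge E_0L_0^2-\big(E_0L_0^3\cdot P_\theta(\ell_b>M)\big)^{1/2}=e^z+o(1).$$
Thus $E_0(\tilde L-L_0)^2\to0$, and $E_0|L-L_0|\to0$ by (4.3). For a symmetric test $\psi_d$ of size $\alpha_d$, (2.2) now gives
$$f_{\psi_d}(\theta)=E_0[\psi_dL]=E_0[\psi_dL_0]+o(1)\le\beta_{d,\alpha_d}(\|\theta\|)+o(1).$$
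So $\mathbb F_d(\epsilon,\psi_d)$ is eventually disjoint from $\mathbb G_d$. As $\zeta$ was arbitrary, (i) follows from (4.2) and (3.2).

For (ii), the added rejection region has null probability at most $2d\,\Phi(-\sqrt{2\log d})\to0$. Let $t_d=\sqrt{2\log d}+(\log d)^{1/4}$, and for large $d$ take $\mathbb D_d=\{\theta\in\mathbb B^d(r_d):\theta_1\ge t_d\}$. The power on $\mathbb D_d$ is at least $\Phi((\log d)^{1/4})$, and (3.4) gives its measure. ∎

## 5 Unrestricted sequences of tests

We now allow arbitrary tests. The first theorem replaces the main bound of KP by a necessary and sufficient condition. We use the convention $\log0=-\infty$.

**Theorem 5.1.** *Let $\alpha\in(0,1)$.*

*(i) If $\mathbb D_d$ is a superconsistency sequence for tests of asymptotic size $\alpha$, then $r_d\to\infty$ and*
$$\frac{r_d^2}{d}\log\mu_d(\mathbb D_d)\to-\infty.$$

*(ii) Conversely, let $r_d\to\infty$, and let $v_d\in[0,1]$ satisfy $(r_d^2/d)\log v_d\to-\infty$. Then there are tests of asymptotic size $\alpha$ with a superconsistency sequence such that $\mu_d(\mathbb D_d)=v_d$ for all $d\ge2$. These tests can be chosen to reject whenever the LR test of size $\alpha$ does.*

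The proof is in Appendix A. To describe the trade-off between power and volume, define
$$V_d(\alpha,\beta)=\sup\big\{\mu_d(f_\psi\ge\beta):\ \psi\text{ is a test of size at most }\alpha\big\}.$$
Our main result evaluates this quantity.

**Theorem 5.2.** *Let $r_d\to\infty$ and $\alpha_d,\beta_d\in(0,1)$, with $\alpha_d\to\alpha\in(0,1)$. Put $\delta_d=\Phi^{-1}(\beta_d)-\Phi^{-1}(\alpha_d)$. Suppose that $\liminf(\delta_d-\lambda_d)>0$ and $\limsup\delta_d/r_d<1$, and let $\tau_d=(\delta_d^2-\lambda_d^2)^{1/2}$.*

*(i) We have*
$$\log V_d(\alpha_d,\beta_d)\sim\frac d2\log\Big(1-\frac{\delta_d^2-\lambda_d^2}{r_d^2}\Big).$$

*(ii) Suppose in addition that $\beta_d\to\beta\in(0,1)$ and $\lambda_d\to\lambda\ge0$. Put $A=\Phi^{-1}(\alpha)$, $B=\Phi^{-1}(\beta)$, $\delta=B-A$ and $\tau=(\delta^2-\lambda^2)^{1/2}$. Then*
$$V_d(\alpha_d,\beta_d)\sim\frac{e^{-K}\,r_d}{\tau\sqrt{2\pi d}}\Big(1-\frac{\tau_d^2}{r_d^2}\Big)^{d/2},\qquad K=\frac{\tau^2}2+\frac{\lambda^2(2B-A)}{3\delta}. \tag{5.1}$$
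*The supremum is attained, up to a factor $1+o(1)$, by the test of size $\alpha_d$ that rejects for large values of*
$$\tau_d\,y_1+\lambda_dW,\qquad W=\frac{\sum_{i=2}^d(y_i^2-1)}{\sqrt{2(d-1)}}. \tag{5.2}$$

The proof is in Appendix B. By (2.3), the condition $\liminf(\delta_d-\lambda_d)>0$ says that the target power stays above that of the LR test. Some upper restriction on $\delta_d$ is needed, because (2.1) gives $V_d=0$ when $\delta_d>r_d$. Part (i) allows $\beta_d\to1$, and so quantifies Theorem 5.1. In that regime we determine only the logarithm of $V_d$.

*Remark 5.1 (Gains in power).* Take $\mu_d=\rho_{d,r_d}$ and $\beta_d=\beta_{d,\alpha}(r_d)+\epsilon$, with $0<\epsilon<1-\Phi(A+\lambda)$. Then (5.1) also describes the supremum of $\rho_{d,r_d}(\mathbb F_d(\epsilon,\psi))$ over tests of size $\alpha$, because the lower bound in Appendix B is proved for the set $\{f_\psi>\beta_d\}$. Thus the optimal replacement for $\epsilon^2$ in (3.1) is
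$$\tau^2=\frac{2\lambda\epsilon}{\phi(A+\lambda)}+O(\epsilon^2)\qquad\text{as }\epsilon\to0.$$
For $\lambda>0$, the true exponent is linear in the gain $\epsilon$, not quadratic.

*Remark 5.2 (Both symmetries are needed).* The test constructed for Theorem 5.1(ii) supplements the LR test by the statistic $y_1$. One may use $|y_1|$ or $d^{-1/2}\sum_iy_i$ instead. So Theorem 4.1(i) fails if only sign invariance, or only permutation invariance, is assumed.

The upper bounds for power tending to one come from the following non-asymptotic inequality.

**Proposition 5.3.** *Let $d\ge2$, $r>0$ and $\mu\in\{\nu_{d,r},\rho_{d,r}\}$. Let $\psi$ have size at most $\alpha\in(0,1)$. Suppose that $b:=\beta_{d,\alpha}(r)+r/\sqrt d<\beta<1$, and put $s=\Phi^{-1}(\beta)-\Phi^{-1}(b)$. Then*
$$\mu(f_\psi\ge\beta)\le\mu(\theta_1\ge s)\le\tfrac12\exp\big(-s^2(d-1)/(2r^2)\big).$$

The proof, in Appendix C, follows the plan of KP with two changes. Power is measured on the scale $\Phi^{-1}$, on which gains are unbounded. In addition, the sphere under study is compared with a smaller concentric sphere.

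## 6 Conclusion

When $r_d$ is of order $d^{1/4}$, the attainable relative volumes of superconsistency points are exactly those that vanish faster than $e^{-c\sqrt d}$ for every $c$. At a fixed target power, the largest volume is given by (5.1). Reaching these limits requires a test that favors some directions over others. Symmetric tests pay a factor $\log d$ in the exponent, and none of them has a better exponent than the combination of the Euclidean and the supremum norm.

## Appendix A. Proof of Theorem 5.1

(i) Let the tests $\psi_d$ have sizes $\alpha_d\to\alpha$. By (2.1), their power on $\mathbb B^d(r_d)$ is at most $\Phi(\Phi^{-1}(\alpha_d)+r_d)$. Since $\mathbb D_d$ is non-empty, $r_d\to\infty$.

By (2.3), there is a $b_0<1$ with $\beta_{d,\alpha_d}(r_d)+r_d/\sqrt d\le b_0$ for large $d$. Fix $\beta\in(b_0,1)$. Eventually $\mathbb D_d\subseteq\{f_{\psi_d}\ge\beta\}$, so Proposition 5.3 gives
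$$\limsup_{d\to\infty}\frac{r_d^2}d\log\mu_d(\mathbb D_d)\le-\frac12\big(\Phi^{-1}(\beta)-\Phi^{-1}(b_0)\big)^2.$$
Now let $\beta\uparrow1$.

(ii) Choose $t_d\in[-r_d,r_d]$ with $\mu_d(\theta_1\ge t_d)=v_d$, and let $\mathbb D_d=\{\theta\in\mathbb B^d(r_d):\theta_1\ge t_d\}$. For fixed $t>0$, (3.4) gives $(r_d^2/d)\log\mu_d(\theta_1\ge t)\to-t^2/2$. Hence $t_d\to\infty$.

Let $\psi_d$ reject if the LR test of size $\alpha$ rejects or if $y_1\ge t_d/2$. Its size lies in $[\alpha,\alpha+\Phi(-t_d/2)]$, and its power on $\mathbb D_d$ is at least $\Phi(t_d/2)\to1$. ∎

## Appendix B. Proof of Theorem 5.2

We first prove (ii). Write $r=r_d$, $\sigma=\sigma_d$, $\mathbb S=\mathbb S^{d-1}(r)$, $\rho=\rho_{d,r}$ and $n=d-1$. Since $r\to\infty$ and $r=O(d^{1/4})$,
$$\sigma^4=O(1/d)\qquad\text{and}\qquad1/d=o(\sigma^2).$$
Let $v_d$ be the right side of (5.1). For $x\in\mathbb R$, put
$$t(x)=\tau_d+\frac{\sigma^2(K+x)}\tau,\qquad\mathbb C_x=\{\theta\in\mathbb S:\theta_1\ge t(x)\},\qquad\eta=\frac{\sigma^2\phi(B)}\delta.$$
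Let $Q_{t,s}=N(t,1)\otimes N(0,(1+s)I_n)$. All estimates in the following lemmas are uniform for $x$ in bounded sets.

### B.1 Auxiliary lemmas

**Lemma B.1.** *We have $\mu_d(\theta_1\ge t(x))\sim v_de^{-x}$. Under $\rho$ conditioned on $\mathbb C_x$, the coordinate $\theta_1$ has mean $t(x+1+o(1))$ and variance $O(\sigma^4)$.*

*Proof.* Let $h$ be the density of $\theta_1$ under $\rho$, and let $t=t(x)$. Since $t^2=\tau_d^2+2\sigma^2(K+x+o(1))$,
$$h(t)\sim\frac{e^{-K-x}}{\sigma\sqrt{2\pi}}\Big(1-\frac{\tau_d^2}{r^2}\Big)^{d/2}.$$
For $w\ge0$,
$$\frac{h(t+\sigma^2w)}{h(t)}=\Big(1-\frac{2t\sigma^2w+\sigma^4w^2}{r^2-t^2}\Big)_+^{(d-3)/2}\to e^{-\tau w},$$
and this ratio is at most $e^{-\tau w/2}$ for large $d$. By dominated convergence, $\rho(\mathbb C_x)\sim h(t)\sigma^2/\tau\sim v_de^{-x}$. Likewise, the first two conditional moments of $(\theta_1-t)/\sigma^2$ tend to $1/\tau$ and $2/\tau^2$. For the ball, the computation is the same with $c_{d+2}$ in place of $c_d$ and the exponent $(d-1)/2$. ∎

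**Lemma B.2.** *Uniformly in $t\in\mathbb R$ and $0\le s\le r^2/n$, the total variation distance between $\int P_{(t,\xi)}\,d\rho_{n,\sqrt{ns}}(\xi)$ and $Q_{t,s}$ is $O(1/d)$.*

*Proof.* The first coordinate is a common independent factor and can be dropped. Put $w=s^2/(1+2s)=O(1/n)$. Let $p_\xi$ and $p_*$ be the densities of $N(\xi,I_n)$ and $N(0,(1+s)I_n)$. For $\|\xi\|^2=\|\xi'\|^2=ns$, a Gaussian integral gives
$$\int\frac{p_\xi p_{\xi'}}{p_*}=(1+w)^{n/2}e^{-nw}\exp\Big(\frac{1+s}{1+2s}\langle\xi,\xi'\rangle\Big).$$
Average over $\xi$ and $\xi'$, using (3.5) in dimension $n$ with $z=nw(1+w)/2$. The $\chi^2$-divergence of the mixture from $Q_{t,s}$ then satisfies
$$\log(1+\chi^2)=\frac n2\Big(w-\frac{w^2}2\Big)-nw+\frac{nw(1+w)}2-\frac{nw^2}4+O(n^{-2})=O(n^{-2}).$$
The total variation distance is at most $\sqrt{\chi^2}$. ∎

**Lemma B.3.** *Let $t=t(x)$ and $s=(1+O(1/d))(r^2-t^2)/n$. The test (5.2) and the most powerful test of size $\alpha_d$ of $P_0$ against $Q_{t,s}$ both have power $\beta_d+\eta(x+o(1))$ against $Q_{t,s}$.*

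*Proof.* Put $\ell=s\sqrt{n/2}=\lambda_d-t^2/\sqrt{2d}+O(1/d)$. The log-likelihood ratio is $ty_1+\ell W/(1+s)$ plus a constant. So both tests reject for large values of a statistic $T=py_1+qW$, where
$$p,q>0,\qquad p^2+q^2=1,\qquad(p,q)=(\tau_d,\lambda_d)/\delta_d+O(d^{-1/2}).$$

Under $P_0$, $T$ has mean $0$ and variance $1$. Under $Q_{t,s}$, its standard deviation is
$$\big(p^2+q^2(1+s)^2\big)^{1/2}=1+\sigma^2\lambda^2/\delta^2+o(\sigma^2).$$
The angle between $(p,q)$ and $(t,\ell)$ is $O(d^{-1/2})$, and $\lambda_d/\sqrt{2d}=\sigma^2/2$. So the mean of $T$ under $Q_{t,s}$ is
$$\begin{aligned}pt+q\ell&=\sqrt{t^2+\ell^2}+O(1/d)\\&=\delta_d+\frac{\tau_d(t-\tau_d)+\lambda_d(\ell-\lambda_d)}{\delta_d}+O(1/d)\\&=\delta_d+\frac{\sigma^2}\delta\Big(K+x-\frac{\tau^2}2\Big)+o(\sigma^2).\end{aligned}$$

The one-term Edgeworth expansion of a standardized $\chi^2_n$ variable has uniform error $O(1/n)$ (Feller, 1971, Section XVI.4). Adding an independent normal variable preserves the form of the expansion and the error bound. Hence, under both $P_0$ and $Q_{t,s}$, the standardized version of $T$ has distribution function
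$$\Phi(z)-\frac\gamma6(z^2-1)\phi(z)+O(1/d),\qquad\gamma=q^3\sqrt{8/n}=\frac{2\sigma^2\lambda^2}{\delta^3}+o(\sigma^2).$$
Here we used that the two skewnesses differ by $O(s/\sqrt n)=O(1/d)$.

The critical value is therefore $-\Phi^{-1}(\alpha_d)+\gamma(A^2-1)/6+o(\sigma^2)$. Inserting it into the expansion under $Q_{t,s}$ shows that $\Phi^{-1}$ of the power equals
$$\Phi^{-1}(\beta_d)+\frac{\sigma^2}\delta\Big(K+x-\frac{\tau^2}2\Big)-\frac{\sigma^2\lambda^2B}{\delta^2}+\frac\gamma6(B^2-A^2)+o(\sigma^2).$$
Since $B^2-A^2=\delta(A+B)$, the definition of $K$ reduces this to $\Phi^{-1}(\beta_d)+\sigma^2x/\delta+o(\sigma^2)$. ∎

**Lemma B.4.** *Uniformly over tests $\psi$ of size at most $\alpha_d$ and Borel sets $D\subseteq\mathbb S$ with $\rho(D)=\rho(\mathbb C_x)$,*
$$\frac1{\rho(D)}\int_Df_\psi\,d\rho\le\beta_d+\eta(x+1+o(1)).$$

*Proof.* For integrable $F$ on the unit sphere, let $F^*$ be the equimeasurable function that is a non-decreasing function of $\omega_1$. The inequality of Baernstein and Taylor (1976) states that, for integrable $F,G$ and bounded non-decreasing $k$ on $[-1,1]$,
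$$\iint F(\omega)G(\omega')k(\langle\omega,\omega'\rangle)\le\iint F^*(\omega)G^*(\omega')k(\langle\omega,\omega'\rangle).$$
The integrals are with respect to the uniform measure; see also Theorem 2 in Barnes, Özgür and Wu (2018).

Rearrange $\psi$ on each centered sphere by setting
$$\psi^*(R\omega)=\int_0^11\big\{\rho_{d,R}(\psi>u)>\rho_{d,1}(\{\omega':\omega_1'\ge\omega_1\})\big\}\,du.$$
This is a measurable test with the same size as $\psi$. For $\|y\|=R$ and $\theta\in\mathbb S$, the density of $P_\theta$ at $y$ is a bounded increasing function of $\langle y,\theta\rangle$. Applying the inequality for each $R$ and integrating over $R$ gives
$$\int_Df_\psi\,d\rho\le\int_{\mathbb C_x}f_{\psi^*}\,d\rho.$$

Let $\theta$ be uniform on $\mathbb C_x$. Put $\bar t=E\theta_1$, $s(t)=(r^2-t^2)/n$ and $H(t,s)=\int\psi^*dQ_{t,s}$. Conditioning on $\theta_1$ and using Lemma B.2,
$$Ef_{\psi^*}(\theta)=EH(\theta_1,s(\theta_1))+O(1/d).$$
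Pinsker's inequality gives $|H(t,s)-H(t,s')|\le\sqrt n\,|s-s'|$. By Lemma B.1, replacing $s(\theta_1)$ by $s(\bar t)$ therefore costs at most $E|\theta_1^2-\bar t^2|/\sqrt n=o(\sigma^2)$. Also $|\partial_t^2H|\le E|\varepsilon_1^2-1|\le2$, so replacing $\theta_1$ by $\bar t$ in the first argument then costs at most $\operatorname{Var}\theta_1=O(\sigma^4)$.

Thus $Ef_{\psi^*}(\theta)=H(\bar t,s(\bar t))+o(\sigma^2)$. Since $\bar t=t(x+1+o(1))$, the claim follows from the power of the most powerful test in Lemma B.3. ∎

### B.2 The lower bound in (ii)

Let $\psi$ be the test (5.2), and fix $R>1$. Consider all $\theta$ such that $\theta_1=t(x)$ for some $x\in[1/R,R]$ and
$$(1-R/n)(r^2-\theta_1^2)\le\sum_{i\ge2}\theta_i^2\le r^2-\theta_1^2. \tag{B.1}$$
The test is invariant under rotations of $(y_2,\dots,y_d)$. So Lemmas B.2 and B.3 give $f_\psi(\theta)=\beta_d+\eta(x+o(1))$, uniformly in these $\theta$. This exceeds $\beta_d$ for large $d$.

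Given $\theta_1$, condition (B.1) has probability $1$ on the sphere. On the ball it has probability $1-(1-R/n)^{n/2}\ge1-e^{-R/2}$. By Lemma B.1,
$$\liminf_{d\to\infty}\mu_d(f_\psi>\beta_d)/v_d\ge(1-e^{-R/2})(e^{-1/R}-e^{-R}).$$
The right side tends to $1$ as $R\to\infty$.

### B.3 The upper bound in (ii)

We start with the sphere. Let $\psi_d$ be any tests of size at most $\alpha_d$. Write $f=f_{\psi_d}$ and
$$m_d(x)=\rho(f\ge\beta_d+\eta x)/v_d.$$
We must show that $\limsup m_d(0)\le1$.

If $x'<x-1$, Lemma B.4 shows that for large $d$ the set $\{f\ge\beta_d+\eta x\}$ has no subset of measure $\rho(\mathbb C_{x'})$. Hence
$$\limsup_{d\to\infty}m_d(x)\le e^{1-x}\qquad\text{for every }x. \tag{B.2}$$
This is the desired bound up to a factor $e$, which the following steps remove.

By Helly's selection theorem, we may pass to a subsequence along which $m_d(0)$ tends to its upper limit and $m_d$ converges pointwise to a finite non-increasing function $m$.

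*Step 1: An integrated bound.* We claim that
$$I(x):=\int_x^\infty m(u)\,du\le e^{-x}\qquad\text{for every }x. \tag{B.3}$$
This is trivial if $m(x)=0$. Otherwise write $m(x)=e^{-x'}$. By Lemma B.1, the set $D=\{\theta\in\mathbb S:f(\theta)\ge\beta_d+\eta x\}$ has measure $\rho(\mathbb C_{x'+o(1)})$. Lemma B.4 gives
$$\int_x^\infty m_d(u)\,du=\frac1{v_d}\int_D\Big(\frac{f-\beta_d}\eta-x\Big)d\rho\le e^{-x'}(1+x'-x)+o(1)\le e^{-x}+o(1).$$
Fatou's lemma proves (B.3).

*Step 2: Smoothness.* Differentiating the Gaussian density shows that all derivatives of $f$ of order at most three, in unit directions, are bounded by an absolute constant. Moreover, for a unit vector $e$,
$$\Delta f(\theta)=E\big[\psi_d(\theta+\varepsilon)(\|\varepsilon\|^2-d)\big],\qquad\partial_e\Delta f(\theta)=E\big[\psi_d(\theta+\varepsilon)\langle e,\varepsilon\rangle(\|\varepsilon\|^2-d-2)\big].$$
Both are $O(\sqrt d)$ by the Cauchy–Schwarz inequality. The gradient and the Laplacian of $f$ on $\mathbb S$ are
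$$g=\nabla f-r^{-2}\langle\theta,\nabla f\rangle\theta,\qquad\Delta_{\mathbb S}f=\Delta f-r^{-2}\langle\theta,\nabla^2f\,\theta\rangle-(d-1)r^{-2}\langle\theta,\nabla f\rangle.$$
Once $r\ge1$, it follows that $a:=\|g\|^2$ and its first two directional derivatives are bounded on $\mathbb S$ by an absolute constant. It also follows that $\Delta_{\mathbb S}f$ and its Lipschitz constant on $\mathbb S$ are $O(\sqrt d+d/r)=o(d)$.

*Step 3: Points with small gradient are negligible.* Fix $\kappa>0$, and let
$$N=\{\theta\in\mathbb S:f(\theta)\ge\beta_d,\ \|g(\theta)\|<\kappa\}.$$
By Taylor's formula along geodesics, $f\ge\beta_d-\sigma^2-O(\sigma^4/\kappa^2)$ on the geodesic neighborhood of $N$ of width $\sigma^2/\kappa$. For large $d$ this is at least $\beta_d-2\sigma^2$. By (B.2), the neighborhood then has measure at most $C_1v_d$, where $C_1=2\exp(1+2\delta/\phi(B))$ does not depend on $\kappa$.

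Since $t(x)/r\to0$, the neighborhood of $\mathbb C_x$ of the same width is $\mathbb C_{x-\tau/\kappa+o(1)}$. Suppose that $\rho(N)\ge\rho(\mathbb C_x)$ for a fixed $x$ and infinitely many $d$. Then the isoperimetric inequality and Lemma B.1 give $e^{-x+\tau/\kappa}\le C_1$. Therefore
$$\limsup_{d\to\infty}\rho(N)/v_d\le C_1e^{-\tau/\kappa}. \tag{B.4}$$

*Step 4: A convexity property.* We show that
$$m(0)^2\le m(x)\,m(-x)\qquad\text{for every }x>0. \tag{B.5}$$
Choose a smooth function $w$ on $[0,\infty)$ that is bounded together with its first two derivatives and satisfies $w(a)=1/a$ for $a\ge\kappa^2/4$. Let $\Xi_u$ be the flow on $\mathbb S$ of the vector field $X=w(a)g$, and let $J_u$ be its Jacobian. Constants may now depend on $\kappa$ and $x$.

By Step 2, $\|X\|=O(1)$, and
$$\operatorname{div}X=w(a)\Delta_{\mathbb S}f+w'(a)\langle\nabla a,g\rangle$$
has Lipschitz constant $o(d)$. Take $u=\eta x$, so that $u^2=O(1/d)$. Liouville's formula gives, uniformly on $\mathbb S$,
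$$\log(J_uJ_{-u})=\int_0^u\big[(\operatorname{div}X)\circ\Xi_v-(\operatorname{div}X)\circ\Xi_{-v}\big]\,dv=u^2\,o(d)=o(1).$$

Let $G=\{\theta\in\mathbb S:f(\theta)\ge\beta_d,\ \|g(\theta)\|\ge\kappa\}$. A trajectory starting in $G$ moves a distance $O(\sigma^2)$ during the time interval $[-u,u]$. For large $d$ it therefore stays in $\{a\ge\kappa^2/4\}$, where $f$ increases along the flow at rate exactly one. Thus $\Xi_{\pm u}(G)\subseteq\{f\ge\beta_d\pm\eta x\}$.

As $\Xi_{\pm u}$ are diffeomorphisms, the Cauchy–Schwarz inequality gives
$$v_d^2\,m_d(x)\,m_d(-x)\ge\int_GJ_u\,d\rho\int_GJ_{-u}\,d\rho\ge\Big(\int_G\sqrt{J_uJ_{-u}}\,d\rho\Big)^2=(1+o(1))\rho(G)^2.$$
By (B.4), $m(x)m(-x)\ge(m(0)-C_1e^{-\tau/\kappa})_+^2$. Letting $\kappa\downarrow0$ proves (B.5).

*Step 5: Conclusion for the sphere.* By (B.5), $2m(0)\le e^xm(x)+e^{-x}m(-x)$. Integrate over $x\in[0,R]$, integrate by parts, and use (B.3):
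$$2R\,m(0)\le\int_{-R}^Re^xm(x)\,dx=e^{-R}I(-R)-e^RI(R)+\int_{-R}^Re^xI(x)\,dx\le1+2R.$$
Letting $R\to\infty$ gives $m(0)\le1$.

*Step 6: The ball.* A test on $\mathbb R^d$ can be viewed as a test on $\mathbb R^{d+2}$ that ignores the last two observations. Since $\nu_{d,r}$ is a marginal of $\rho_{d+2,r}$, the supremum for the ball is at most the supremum for $\mathbb S^{d+1}(r)$, with the same $r$, $\alpha_d$ and $\beta_d$.

Replacing the dimension by $d+2$ changes $\tau_d^2$ by $O(1/d)$. It therefore changes $v_d$ by a factor $1+O(r^{-2})=1+o(1)$. This completes the proof of (ii).

### B.4 Proof of (i)

The proof of (ii) applies equally along subsequences. So we may assume that $\lambda_d$ converges and that $\delta_d$ converges in $(0,\infty]$. If the limit of $\delta_d$ is finite, the claim follows from (5.1), whose prefactor has logarithm $O(\log d)=o(d/r_d^2)$.

Now suppose $\delta_d\to\infty$. The test of size $\alpha_d$ that rejects for large $y_1$ has power at least $\beta_d$ on $\{\theta_1\ge\delta_d\}$. Together with Proposition 5.3 and (2.3), this gives a constant $C$ such that, for large $d$,
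$$\mu_d(\theta_1\ge\delta_d)\le V_d(\alpha_d,\beta_d)\le\mu_d(\theta_1\ge\delta_d-C).$$
We have $\delta_d\sim\delta_d-C\sim\tau_d$ and $\limsup\delta_d/r_d<1$. By (3.4), the logarithms of both bounds are asymptotic to $(d/2)\log(1-\tau_d^2/r_d^2)$. ∎

## Appendix C. Proof of Proposition 5.3

By (2.1), $\|\nabla f_\psi\|\le(2\pi)^{-1/2}$. On any centered sphere of radius at most $r$, the Poincaré inequality therefore bounds the variance of $f_\psi$ by $r^2/(2\pi(d-1))\le r^2/d$. By (2.2), the mean is at most $\beta_{d,\alpha}(r)$. Cantelli's inequality gives
$$\rho_{d,r'}(f_\psi\le b)\ge1/2\qquad\text{for all }0<r'\le r. \tag{C.1}$$

Fix $R\in(0,r]$, and let $D=\{\omega\in\mathbb S^{d-1}(1):f_\psi(R\omega)\ge\beta\}$. Suppose that $\rho_{d,1}(D)>\rho_{d,R}(\theta_1\ge s)$. By continuity, there is an angle $\vartheta\in(0,\pi/2)$ with
$$R\sin\vartheta<s\qquad\text{and}\qquad\rho_{d,1}(D)>\rho_{d,1}(\omega_1\ge\sin\vartheta).$$
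By the isoperimetric inequality, the $\vartheta$-neighborhood of $D$ has measure greater than $1/2$. Applying (C.1) with $r'=R\cos\vartheta$, we find unit vectors $\omega\in D$ and $\omega'$ with $\langle\omega,\omega'\rangle\ge\cos\vartheta$ and $f_\psi(r'\omega')\le b$. Then
$$\|R\omega-r'\omega'\|^2\le R^2-R^2\cos^2\vartheta<s^2.$$
By (2.1), $f_\psi(R\omega)<\Phi(\Phi^{-1}(b)+s)=\beta$, which contradicts $\omega\in D$.

Hence $\rho_{d,R}(f_\psi\ge\beta)\le\rho_{d,R}(\theta_1\ge s)$ for every $R\in(0,r]$. Taking $R=r$, or integrating over $R$, proves the first inequality of the proposition. The second follows from (3.3), applied in dimension $d$ for the sphere and in dimension $d+2$ for the ball. ∎
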